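\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{cite}
\usepackage{mathptmx}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

\begin{document}

\title{An Elementary Construction of Non-Generable Measure-Valued Solutions for the Isentropic Euler System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gallenm\"uller and Wiedemann found Lipschitz data for the two-dimensional isentropic Euler system with quadratic pressure from which infinitely many admissible generalized measure-valued solutions emanate that are limits neither of finite energy weak solutions nor of vanishing viscosity sequences. We give a short, self-contained proof of their theorem. Our solutions are explicit: a compression wave collapses and leaves behind a wedge in which the gas is at rest and the density takes two values. The equations are checked by three jump relations, and the existence of a generating sequence is excluded by differentiating one integral along the heat flow. No convex integration, singular integrals, or structure theory of $\mathcal{A}$-free Young measures is needed.
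\end{abstract}

\section{Introduction}

An inviscid isentropic gas in the plane with pressure $p(\rho)=\rho^2$ is described by the Euler system
\begin{equation}\label{eq:euler}
\begin{split}
\partial_t\rho+\Div_x(\rho u)&=0,\\
\partial_t(\rho u)+\Div_x(\rho u\otimes u)+\nabla_x\rho^2&=0
\end{split}
\end{equation}
for the density $\rho\geq 0$ and the velocity $u$. A measure-valued solution assigns a probability distribution of states to each point of space-time and satisfies the equations on average. Such solutions were introduced for incompressible flows by DiPerna and Majda~\cite{DM} and for compressible flows by Neustupa~\cite{Neu}, in order to describe limits of approximate solutions. Their definition does not mention an approximation, so one may ask whether each of them actually is such a limit. The answer depends on the model:
\begin{itemize}
\item For the incompressible Euler equations, Sz\'ekelyhidi and Wiedemann~\cite{SW} proved that weak solutions generate all measure-valued solutions.
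\item For the isentropic system, Chiodaroli, Feireisl, Kreml, and Wiedemann~\cite{CFKW} gave a counterexample. It is constant in space-time, and so its initial datum is already non-deterministic.
\item Gallenm\"uller and Wiedemann~\cite{GW} obtained admissible counterexamples for \eqref{eq:euler} which start from Lipschitz data as a classical compression wave. These are not vanishing viscosity limits either.
\end{itemize}
The last result, which is the main theorem of~\cite{GW}, is reproved here as Theorem~\ref{Thm:main}.

The original proof averages two weak solutions. They are obtained by convex integration from two different fan subsolutions in the sense of Chiodaroli, De Lellis, and Kreml~\cite{CDK}, tuned so that the difference of the resulting states avoids the wave cone. The conclusion then follows from a rigidity theorem for variable states, which rests on the weak $L^1$ bound for Fourier multipliers and on the localization method of Fonseca and M\"uller~\cite{FM}. M\'acha and Wiedemann~\cite{MW} took the same route for the full Euler system. Further conditions for and against generability can be found in~\cite{GW2}.

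We simplify both parts of this argument. First, only a few moments of a measure-valued solution enter the equations, so its atoms need not be solutions themselves. We use this freedom to let only the density oscillate, between two constants, in a wedge where the velocity vanishes. Second, on two density values the pressure agrees with an affine function of positive slope. For a gas at rest, the mass equation then controls $\partial_t\rho$ and the momentum equation controls $\nabla_x\rho$. A generating sequence would thus satisfy
\[
\nabla_{t,x}\rho_n=\Div_{t,x}F_n\qquad\text{with }F_n\to0\text{ in }L^1 .
\]
We show by the chain rule for the heat equation that such a sequence cannot oscillate.

Let us indicate what is taken from earlier work. The collapsing compression wave and the fan with a stationary right edge come from~\cite{CDK}, and the idea of excluding two incompatible states by rigidity comes from~\cite{CFKW,GW}. The statement of our rigidity result, Lemma~\ref{Lem:rigidity}, is not new. It is a variant of Allard's strong constancy lemma~\cite{All}, and it is close to the two-state theorem of De Philippis, Palmieri, and Rindler~\cite{DPR}, which is proved with Fourier multipliers. Our proof of it combines two known devices. One is to perturb a convex integrand of linear growth on a compact set, in the spirit of M\"uller~\cite{Mue} and Zhang~\cite{Zha}; see also Arroyo-Rabasa and Aussedat~\cite{AA}. The other is to compose a suitable integrand with a harmonic or heat extension, as in Burkholder~\cite{Bur} and Petermichl and Volberg~\cite{PV}. The heat flow has recently been applied to quasiconvexity by Bruno and Pasqualotto~\cite{BP} and to compensated compactness in $L^1$ by Gennaioli and Rindler~\cite{GR}. No result of these papers is used in our proofs.

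Section~\ref{Sect:prelim} recalls generalized Young measures, and Section~\ref{Sect:rigidity} contains the rigidity lemma. In Section~\ref{Sect:application} we write down the solutions and prove the theorem.

\section{Preliminaries}\label{Sect:prelim}

The divergence of a matrix field is taken row by row, $|\cdot|$ is the Euclidean norm on vectors and matrices, and $\mathbb{E}_2$ is the $2\times2$ identity matrix.

As in~\cite{GW}, the state of the gas is described by
\[
\xi=(\xi_1,\xi')=(\rho,\sqrt{\rho}\,u)\in X:=[0,\infty)\times\R^2 .
\]
Let $\Sigma:=\{\beta\in X:\beta_1^4+|\beta'|^4=1\}$. We denote by $\mathcal{F}$ the set of continuous functions $h\colon X\to\R$ whose recession function
\[
h^\infty(\beta):=\lim_{r\to\infty,\ \tilde\beta\to\beta}r^{-2}h(r\tilde\beta)
\]
exists and is continuous on $\Sigma$.

A \emph{generalized Young measure} on an open set $O\subset\R^3$ is a triple $(\nu,m,\nu^\infty)$. Here $m$ is a non-negative Radon measure, and $(\nu_y)$ and $(\nu_y^\infty)$ are weakly* measurable families of probability measures on $X$ and $\Sigma$, defined for Lebesgue-a.e.\ and for $m$-a.e.\ $y$, respectively. For $h\in\mathcal{F}$ put
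\[
\overline{h}:=\langle\nu_y,h\rangle\dy+\langle\nu^\infty_y,h^\infty\rangle\, m .
\]
If $m=0$, then $\nu^\infty$ plays no role and we simply write $\nu$ for the triple. We say that $(\rho_n,u_n)$ \emph{generates} the triple on $O$ if
\begin{equation}\label{eq:generate}
\int_O\varphi\, h(\rho_n,\sqrt{\rho_n}\,u_n)\dy\longrightarrow\int_O\varphi\,\dd\overline{h}
\qquad\text{for all }\varphi\in C_c(O),\ h\in\mathcal{F}.
\end{equation}
The definition in~\cite{GW} uses the larger class $\mathcal{F}_{2,2}$, whose members may also depend on $y$. Generation in that sense therefore implies \eqref{eq:generate}.

\section{Rigidity by Means of the Heat Flow}\label{Sect:rigidity}

The following lemma contains all the analysis that we need.

\begin{lem}\label{Lem:rigidity}
Let $B\subset\R^N$ be an open ball. Suppose that $(f_n)$ is bounded in $L^1(B)$, that $f_n\to0$ in $\mathcal{D}'(B)$, and that
\[
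\nabla f_n=\Div F_n\ \text{ in }\mathcal{D}'(B),\qquad F_n\to0\ \text{ in }L^1(B,\R^{N\times N}).
\]
Then $f_n\to0$ in measure on every compact subset of $B$.
\end{lem}

\begin{proof}
\textbf{Step 1: The integrand.}
Fix $\varepsilon>0$. Choose $\psi\in C_c^\infty(\R\times\R^{N\times N})$ with $0\leq\psi\leq1=\psi(0,0)$ and $\psi(f,F)=0$ for $|f|\geq\varepsilon$. For $K>0$ set
\[
U(f,F):=\psi(f,F)+K\Big(\sqrt{1+|F|^2}-1\Big).
\]
This function is smooth and Lipschitz, with
\begin{equation}\label{eq:Ubounds}
U(0,0)=1,\qquad 0\leq U(f,F)\leq \mathbf{1}_{\{|f|<\varepsilon\}}+K|F| .
\end{equation}
Let $L$ bound the operator norm of $D^2\psi$. The function $\sqrt{1+|F|^2}$ is convex, and uniformly convex on bounded sets. We can therefore fix $K$ so large that
\[
D^2U[(k,H),(k,H)]\geq L\big(2N|H|^2-k^2\big)\qquad\text{on }\supp\psi
\]
for all $(k,H)\in\R\times\R^{N\times N}$. Outside $\supp\psi$ we have $D^2U\geq0$. Any smooth field $w=(f,F)$ satisfies $|\nabla f|^2\leq 2N|\nabla F|^2+2|\nabla f-\Div F|^2$. Hence, at every point,
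\begin{equation}\label{eq:hessian}
\sum_{j=1}^N D^2U(w)[\partial_jw,\partial_jw]\geq-2L\,|\nabla f-\Div F|^2 .
\end{equation}

\textbf{Step 2: The flow.}
Take $\chi,\zeta\in C_c^\infty(B)$ with $\chi\geq0$ and $\zeta=1$ near $\supp\chi$. Below, $C$ denotes constants independent of $n$ and $s$. With the heat kernel $G_s(y)=(4\pi s)^{-N/2}e^{-|y|^2/(4s)}$, define
\[
w_n^s=(f_n^s,F_n^s):=G_s*(\zeta f_n,\zeta F_n),\qquad s>0 .
\]
By the differential constraint,
\[
\nabla f_n^s-\Div F_n^s=G_s*(f_n\nabla\zeta-F_n\nabla\zeta).
\]
The function in parentheses is bounded in $L^1$ and vanishes in a fixed neighborhood of $\supp\chi$. Since $G_s(y)\leq C|y|^{-N}$, it follows that $|\nabla f_n^s-\Div F_n^s|\leq C$ on $\supp\chi$. The chain rule and \eqref{eq:hessian} now give
\[
(\partial_s-\Delta)\,U(w_n^s)=-\sum_{j=1}^N D^2U(w_n^s)[\partial_jw_n^s,\partial_jw_n^s]\leq C\qquad\text{on }\supp\chi .
\]
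We multiply by $\chi$ and integrate by parts. Using \eqref{eq:Ubounds} and $\|F_n^s\|_{L^1}\leq\|\zeta F_n\|_{L^1}\leq C$, we obtain
\[
\frac{\dd}{\dd s}\int\chi\,U(w_n^s)\dy\leq\int(\Delta\chi)\,U(w_n^s)\dy+C\leq C .
\]
As $s\to0$ we have $w_n^s\to(\zeta f_n,\zeta F_n)$ in $L^1$. Since $U$ is Lipschitz, integration in $s$ and \eqref{eq:Ubounds} yield
\begin{equation}\label{eq:monotone}
\int\chi\,U(w_n^s)\dy\leq\int_{\{|f_n|<\varepsilon\}}\chi\dy+C\|F_n\|_{L^1(B)}+Cs .
\end{equation}

\textbf{Step 3: The limit.}
For fixed $s$ and $y$, the function $\zeta\,G_s(y-\cdot)$ belongs to $C_c^\infty(B)$. Thus $w_n^s\to0$ pointwise as $n\to\infty$. By Fatou's lemma and $U(0,0)=1$, the lower limit of the left-hand side of \eqref{eq:monotone} is at least $\int\chi\dy$. Consequently,
\[
\limsup_{n\to\infty}\int_{\{|f_n|\geq\varepsilon\}}\chi\dy\leq Cs .
\]
Letting $s\to0$ proves the lemma, as $\varepsilon$ and $\chi$ were arbitrary.
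\end{proof}

\section{Application to the Isentropic Euler System}\label{Sect:application}

Fix $T>0$. We use the solution concept of~\cite{GW}. The quantities $\rho$, $\rho u$, $\rho u\otimes u$, and $\rho^2$ are regarded as the functions $\xi_1$, $\sqrt{\xi_1}\,\xi'$, $\xi'\otimes\xi'$, and $\xi_1^2$ on $X$, and $E:=\frac12\rho|u|^2+\rho^2$ is the energy density.

\begin{defi}
A generalized Young measure on $(-T,\infty)\times\R^2$ is a \emph{generalized measure-valued solution} of \eqref{eq:euler} with initial data $(\rho_{-T},u_{-T})$ if
\begin{equation}\label{eq:mv}
\partial_t\overline{\rho}+\Div_x\overline{\rho u}=0,\qquad
\partial_t\overline{\rho u}+\Div_x\overline{\rho u\otimes u}+\nabla_x\overline{\rho^2}=0 .
\end{equation}
It is \emph{admissible} if, in addition,
\begin{equation}\label{eq:energy}
\partial_t\overline{E}+\Div_x\Big(\big(\overline{E}+\overline{\rho^2}\big)u\Big)\leq0 .
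\end{equation}
These relations are tested with functions in $C_c^\infty([-T,\infty)\times\R^2)$, non-negative in the case of \eqref{eq:energy}. The terms at $t=-T$ are computed from the data.
\end{defi}

For our solutions $m=0$, and the velocity $u=\xi'/\sqrt{\xi_1}$ takes a single value on the support of each $\nu_{(t,x)}$. The flux in \eqref{eq:energy} is therefore unambiguous, and it equals the average of $(E+\rho^2)u$.

The two kinds of generating sequences can be treated together.

\begin{defi}\label{Def:approx}
Let $O\subset\R^3$ be open. We call $(\rho_n,u_n)$ an \emph{approximating sequence} on $O$ if $(\rho_n,\sqrt{\rho_n}\,u_n)\in L^2_{\loc}(O,X)$ and
\begin{equation}\label{eq:approx}
\begin{split}
\partial_t\rho_n+\Div_x(\rho_nu_n)&=0,\\
\partial_t(\rho_nu_n)+\Div_x(\rho_nu_n\otimes u_n)+\nabla_x\rho_n^2&=\Div_xS_n
\end{split}
\end{equation}
in $\mathcal{D}'(O)$ for some matrix fields $S_n\to0$ in $L^1_{\loc}(O)$.
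\end{defi}

A \emph{finite energy weak solution} is a distributional solution of \eqref{eq:euler} with $(\rho,\sqrt\rho\,u)\in L^2$. Any sequence of these is approximating, with $S_n=0$.

A \emph{vanishing viscosity sequence} solves \eqref{eq:approx} with $S_n=\mu_n\mathbb{S}(\nabla u_n)$, where $\mu_n\to0^+$ and
\[
\mathbb{S}(A)=\eta(A+A^T)+\lambda(\tr A)\mathbb{E}_2,\qquad\eta>0,\quad\lambda\geq-\eta ,
\]
and it satisfies the energy inequality with bounded initial energies. Apart from the integrability in Definition~\ref{Def:approx}, we use only the resulting bound on the dissipation $\mu_n\mathbb{S}(\nabla u_n):\nabla u_n$ in $L^1_{\loc}$. If $A^\circ$ is the symmetric trace-free part of $A$, then $\mathbb{S}(A)=2\eta A^\circ+(\eta+\lambda)(\tr A)\mathbb{E}_2$. Hence
\[
|S_n|^2\leq2\max\{\eta,\eta+\lambda\}\,\mu_n\cdot\mu_n\mathbb{S}(\nabla u_n):\nabla u_n\longrightarrow0\quad\text{in }L^1_{\loc},
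\]
so such a sequence is approximating as well.

We now write down the solutions. For $t<0$ let
\begin{equation}\label{eq:wave}
c:=\min\Big\{10,\max\Big\{8,\frac13\Big(20-\frac{x_2}{t}\Big)\Big\}\Big\},\qquad
\rho:=\frac{c^2}{2},\qquad u:=(0,v),\quad v:=20-2c .
\end{equation}
Then $c=\sqrt{p'(\rho)}$ is the speed of sound. We have $(\rho,v)=(32,4)$ for $x_2\leq4|t|$ and $(\rho,v)=(50,0)$ for $x_2\geq10|t|$. For $t>0$ we use the constants and the wedge
\[
\sigma:=\frac{241}{32},\qquad R:=32+\frac{128}{\sigma}<50,\qquad W:=\{(t,x):t>0,\ -\sigma t<x_2<0\}.
\]
Given $a\in(0,R)$, put
\[
b:=R+\frac{2500-R^2}{R-a}>R,\qquad\theta:=\frac{b-R}{b-a}\in(0,1).
\]
These numbers are chosen so that
\begin{equation}\label{eq:moments}
\theta a+(1-\theta)b=R,\qquad\theta a^2+(1-\theta)b^2=R^2+(R-a)(b-R)=2500 .
\end{equation}
Define $\nu^a$ to be the Dirac measure at the state $(\rho,\sqrt\rho\,u)$ of \eqref{eq:wave} for $t<0$. For $t>0$ let
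\[
\nu^a_{(t,x)}:=
\begin{cases}
\delta_{(32,\ \sqrt{32}\,(0,4))},&x_2<-\sigma t,\\
\theta\,\delta_{(a,0)}+(1-\theta)\,\delta_{(b,0)},&(t,x)\in W,\\
\delta_{(50,0)},&x_2>0 .
\end{cases}
\]

\begin{prop}\label{Prop:solution}
The pair \eqref{eq:wave} is a classical (locally Lipschitz) compression wave for \eqref{eq:euler}, and its value $(\rho_{-T},u_{-T})$ at $t=-T$ is bounded and Lipschitz. For every $a\in(0,R)$, the measure $\nu^a$ is an admissible generalized measure-valued solution with these initial data.
\end{prop}

\begin{proof}
For $t<0$ the function $c$ is locally Lipschitz, and $c(-T,\cdot)$ is bounded and Lipschitz. Moreover, $c$ depends only on $x_2/t$, and $v-c=x_2/t$ wherever $8<c<10$. Thus $D:=\partial_tc+(v-c)\partial_{x_2}c$ vanishes almost everywhere, and
\[
\partial_t\rho+\partial_{x_2}(\rho v)=cD=0,\qquad
\partial_tv+v\,\partial_{x_2}v+2\,\partial_{x_2}\rho=-2D=0 .
\]
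So \eqref{eq:wave} solves \eqref{eq:euler}, and its characteristics $x_2=(v-c)t$ in the fan $4|t|\leq x_2\leq10|t|$ focus at $t=0$. Being locally Lipschitz, it satisfies \eqref{eq:energy} with equality.

For $t>0$ nothing depends on $x_1$ and the first velocity component vanishes, so the first momentum equation holds trivially. By \eqref{eq:moments}, the remaining densities and fluxes take the following values:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
&\overline{\rho}&\overline{\rho v}&\overline{\rho v^2+\rho^2}&\overline{E}&\big(\overline{E}+\overline{\rho^2}\big)v\\\hline
x_2<-\sigma t&32&128&1536&1280&9216\\
W&R&0&2500&2500&0\\
x_2>0&50&0&2500&2500&0
\end{array}
\]
Across the stationary interface $x_2=0$ all three fluxes are continuous, so it contributes nothing. At $x_2=-\sigma t$, a density $e$ with flux $g$ contributes $(\sigma[e]+[g])\,\delta(x_2+\sigma t)$ to $\partial_te+\partial_{x_2}g$, where $[\cdot]$ is the right value minus the left value. For mass, momentum, and energy the coefficients are
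\begin{equation}\label{eq:jumps}
\sigma(R-32)-128=0,\qquad-128\,\sigma+964=0,\qquad1220\,\sigma-9216=-\frac{223}{8}<0 .
\end{equation}
This proves \eqref{eq:mv} and \eqref{eq:energy} for $t>0$.

Finally, all averages are bounded. As $t\to0$ from either side, they converge almost everywhere to the values given by $(\rho,v)=(32,4)$ for $x_2<0$ and $(\rho,v)=(50,0)$ for $x_2>0$. The boundary terms at $t=0$ therefore cancel when the weak formulations on $(-T,0)$ and $(0,\infty)$ are added.
\end{proof}

Combining these solutions with Lemma~\ref{Lem:rigidity} gives the theorem of Gallenm\"uller and Wiedemann.

\begin{theo}\label{Thm:main}
For every $T>0$ there are Lipschitz data $(\rho_{-T},u_{-T})\colon\R^2\to(0,\infty)\times\R^2$ for which \eqref{eq:euler} has infinitely many admissible generalized measure-valued solutions on $[-T,\infty)\times\R^2$ with the following two properties.
\begin{itemize}
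\item[(i)] On $[-T,0)$ they coincide with a classical compression wave.
\item[(ii)] None of them is generated by a sequence of finite energy weak solutions or by a vanishing viscosity sequence, even after restriction to $t>0$.
\end{itemize}
In fact, no approximating sequence generates any of them on a non-empty open subset of $W$.
\end{theo}

\begin{proof}
The measures $\nu^a$, $a\in(0,R)$, are pairwise distinct. By Proposition~\ref{Prop:solution} they are admissible solutions with the same Lipschitz data, and they satisfy (i). It remains to prove the last assertion, which implies (ii).

Suppose that an approximating sequence $(\rho_n,u_n)$ generates $\nu^a$ on a non-empty open set $O\subset W$. Let $B$ be an open ball with $\overline{B}\subset O$, and set
\[
q_n:=(\rho_n-a)(\rho_n-b).
\]
The functions $\xi_1$, $|\xi'|^2$, and $|(\xi_1-a)(\xi_1-b)|$ belong to $\mathcal{F}$. They are non-negative, and their averages on $W$ are $R$, $0$, and $0$. Hence \eqref{eq:generate} shows that $(\rho_n)$ is bounded in $L^1(B)$ and that
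\begin{equation}\label{eq:limits}
\rho_n\to R\ \text{ in }\mathcal{D}'(B),\qquad\rho_n|u_n|^2\to0\ \text{ and }\ q_n\to0\ \text{ in }L^1(B).
\end{equation}
By the Cauchy--Schwarz inequality, also $\rho_nu_n\to0$ in $L^1(B)$.

Since $\nabla_x\rho_n^2=(a+b)\nabla_x\rho_n+\nabla_xq_n$, the system \eqref{eq:approx} can be written as $\nabla_{t,x}(\rho_n-R)=\Div_{t,x}F_n$ with
\[
F_n:=-\frac{1}{a+b}
\begin{pmatrix}
0&(a+b)\rho_nu_n^T\\[2pt]
\rho_nu_n&\rho_nu_n\otimes u_n+q_n\mathbb{E}_2-S_n
\end{pmatrix}.
\]
Every entry of $F_n$ tends to zero in $L^1(B)$. By Lemma~\ref{Lem:rigidity} with $N=3$ and $f_n=\rho_n-R$, we get $\rho_n\to R$ locally in measure on $B$. Then $q_n\to(R-a)(R-b)\neq0$ locally in measure, contradicting \eqref{eq:limits}.
\end{proof}

\begin{rem}
The examples are not those of~\cite{GW}: our two atoms are not weak solutions, which the theorem does not require. This is what makes convex integration unnecessary. It also allows the atoms to be constant, so the rigidity theorem for variable states in~\cite{GW} is neither used nor reproved.
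\end{rem}

\begin{rem}
As in~\cite{GW}, the conclusion persists for $p(\rho)=\rho^\gamma$ with $\gamma$ close to $2$. Take the compression wave between the densities $32$ and $50$ with velocities $\int_{32}^{50}r^{-1}\sqrt{p'(r)}\,\dd r$ and $0$. Prescribe the mean pressure $p(50)$ in the wedge, and define $\sigma$ and $R$ by the jump relations for mass and momentum. These numbers depend continuously on $\gamma$, so the strict inequalities $\sigma>0$, $0<R<50$, and the last one in \eqref{eq:jumps} remain valid. For $a\in(0,R)$, the line $\ell$ through $(a,p(a))$ and $(R,p(50))$ has positive slope and meets the graph of $p$ again at some $b>R$. The measure on $\{a,b\}$ with mean $R$ then has mean pressure $p(50)$. The last proof applies with $q_n=p(\rho_n)-\ell(\rho_n)$, with the slope of $\ell$ in place of $a+b$, and with the test class $\mathcal{F}_{\gamma,2}$ of~\cite{GW}.
\end{rem}

\end{document}
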